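\documentclass[12pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ins}{ins}

\title{Well-posedness of the chordal Komatu--Loewner equation on parallel slit half-planes of arbitrary connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the chordal Komatu--Loewner equation gives a homeomorphism between driving measures and evolution families on a parallel slit half-plane. No condition is placed on the support of the measure, which settles a uniqueness problem of Murayama. The slits form a compact set but may be infinite, even uncountable, in number. For the reversed equation, we identify the hull at the explosion time and find the optimal lower bound for this time. When there are finitely many slits, we continue the evolution through every explosion. The main tool is a Lipschitz estimate for the complex Poisson kernel with an absolute constant.
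\end{abstract}

\section{Introduction}

Loewner's method describes a family of conformal mappings by data on the boundary. On the upper half-plane $\HH$, the description is complete: evolution families correspond bijectively to measure-valued driving processes (Goryainov and Ba~\cite{GB}, Bauer~\cite{Ba}). The correspondence is also continuous; see \cite{JST,MS} for the disk and Hasebe, Hotta and Murayama~\cite{HHM} for the half-plane. In this paper, we establish such a correspondence on multiply connected domains, including infinitely connected ones. We begin with the earlier studies.

Let $D$ be $\HH$ with finitely many horizontal slits removed. Bauer and Friedrich~\cite{BF} and Chen, Fukushima and Rohde~\cite{CFR} derived the chordal \emph{Komatu--Loewner equation} for a curve growing in $D$. Its kernel $\Psi_D(z,\xi)$ is the complex Poisson kernel of Brownian motion with darning (BMD). Chen and Fukushima~\cite{CF} solved the equation for continuous driving functions. Murayama~\cite{Mu} then introduced evolution families $\phi_{t,s}\colon D_s\to D_t$ over such domains. He showed that, in the parametrization by half-plane capacity, they obey
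\begin{equation}\label{eq:intro}
\frac{\partial\phi_{t,s}(z)}{\partial t}=2\pi\int_\R\Psi_{D_t}(\phi_{t,s}(z),\xi)\,\nu_t(d\xi)
\end{equation}
for some probability measures $\nu_t$, and that every measurable process $(\nu_t)$ drives at least one family.

The domains $D_t$ in \eqref{eq:intro} are themselves unknown, and this makes uniqueness difficult. It is proved in \cite[Theorem~2.6]{Mu} when the supports of $\nu_t$ are bounded locally uniformly in $t$. The general case is left open in \cite[Section~9.1]{Mu}. The obstacle is that the Lipschitz estimate for $D\mapsto\Psi_D$ in \cite[Theorem~9.1]{CFR} is local in $\xi$. Moreover, these studies treat the motion of $N$ slits as an ordinary differential equation in $\R^{3N}$, so they are confined to finite connectivity.

A second problem concerns the reversed equation, which describes hulls growing in $D$ and may explode at a finite time $\zeta$. For continuous driving functions, Murayama~\cite{Mu20} proved that some slit then approaches the driving function. He also obtained $\zeta\ge\eta^2/16$, where $\eta$ is the height of the lowest slit (see the correction in \cite[Remark~3.8]{Mu}). In \cite[Section~9.2]{Mu}, he conjectured that a limit hull $F_\zeta$ can be defined which meets exactly those slits whose heights tend to zero.

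We solve both problems for arbitrary driving measures and arbitrary connectivity, and we obtain the optimal bound $\zeta\ge\eta^2/4$. For finitely many slits, we go past $\zeta$ and obtain a bijection between driving measures and growing hulls that are allowed to swallow slits.

Let us comment on the method and its sources. We give up the endpoints of the slits as coordinates, and solve an equation in a Banach space of holomorphic functions defined around the slits. The required Lipschitz estimate comes from an $L^1$ contraction between two horizontal lines, in the spirit of Schwarz's alternating method. Our domains are the minimal slit domains of Koebe~\cite{Ko}. The facts about them in Section~\ref{sec:darned}, and the construction of the kernel by orthogonal projection, belong to the classical theory of principal functions~\cite{AS}; we prove them in the form we need. The passage from an evolution family to its driving measure through an integral representation follows \cite{GB,Mu}.

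The results are stated in Section~\ref{sec:results}. Sections~\ref{sec:darned} and \ref{sec:kernel} treat the domains and the kernel. Sections~\ref{sec:bij} and \ref{sec:cont} are devoted to evolution families, and Section~\ref{sec:rev} to the reversed equation. Section~\ref{sec:end} lists what remains open.

\section{Main results}\label{sec:results}

\subsection{Assumptions}\label{sec:ass}

We write $z=x+iy$, $\HH_a:=\{\Im z>a\}$ and $a\wedge b:=\min\{a,b\}$. Let $K\subset\HH$ be a compact set such that $D=\HH\setminus K$ is connected. The complements of $D'$, $D_t,\dots$ in $\HH$ are denoted by $K'$, $K_t,\dots$. We put
\[
\eta_D:=\inf_{z\in K}\Im z\in(0,\infty],\qquad \hat D:=\hat\C\setminus(K\cup K^*),
\]
where $K^*$ is the mirror image of $K$ in $\R$.

Let $\mathcal C(D)$ be the space of real functions $u\in C^\infty(D)$ that vanish near $\R$ and whose gradient has compact support in $D$. Let $\mathcal F(D)$ be its completion in the norm $\|\nabla u\|_{L^2(D)}$. By the Poincar\'e inequality, $\mathcal F(D)$ embeds continuously in $H^1_{\rm loc}(D)$, and its elements have zero trace on $\R$. A \emph{cut-off} is a function $\chi\in C_c^\infty(\HH)$ equal to $1$ near $K$. Multiplication by a cut-off is continuous on $\mathcal F(D)$.

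\begin{definition}
Let $U$ be a neighborhood of $K$. A holomorphic function $f$ on $U\setminus K$ is \emph{darned} (along $K$) if $\chi\Im f\in\mathcal F(D)$ for one, and hence every, cut-off $\chi$ supported in $U$. We call $D$ a \emph{parallel slit half-plane} if the identity mapping is darned. The components of $K$ are then called the \emph{slits}.
\end{definition}

Darned functions form a real vector space. Here is a sufficient condition for membership: $f$ has finite Dirichlet integral near $K$, and $\Im f$ extends continuously to $K$ with $(\Im f)(K)$ of Lebesgue measure zero. Indeed, take smooth functions $\rho_n$ with $\rho_n(0)=0$ and $0\le\rho_n'\le1$ such that $\rho_n'=0$ near this null set and $\rho_n'\to1$ off it. Then $\chi\rho_n(\Im f)\in\mathcal C(D)$ converges to $\chi\Im f$.

In particular, $D$ is a parallel slit half-plane whenever $K$ is a finite or countable union of horizontal segments and points. Conversely, every slit is a horizontal segment or a point (Lemma~\ref{lem:extremal}). By the classical parallel slit theorem, which we shall not need, every plane domain with an isolated non-degenerate boundary component is conformally equivalent to a parallel slit half-plane.

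For $\xi\in\R$, the \emph{complex Poisson kernel} $\Psi_D(\cdot,\xi)$ is the darned holomorphic function on $D$ such that
\begin{equation}\label{eq:R}
R_D(z,\xi):=\Psi_D(z,\xi)-\frac1{\pi(\xi-z)}
\end{equation}
extends holomorphically to $\hat D$, is real on $\R$ and vanishes at $\infty$. It exists uniquely by Proposition~\ref{prop:kernel}. For finitely many non-degenerate slits, the BMD kernel of \cite{CFR,Mu} has these properties by the condition above, so the two kernels agree.

Following \cite{Mu}, we consider three conditions on a univalent function $f\colon D\to D'$ between parallel slit half-planes:
\begin{itemize}
\item[(H.1)] $f(z)-z\to0$ as $z\to\infty$ in some half-plane $\HH_a$;
\item[(H.2)] for some constant $c$, $z(f(z)-z)\to-c$ as $z\to\infty$ in every sector $\theta<\arg z<\pi-\theta$, $\theta>0$;
\item[(H.3)] $F=D'\setminus f(D)$ is an $\HH$-hull, that is, $F$ is closed in $\HH$ and $\HH\setminus F$ is a simply connected domain.
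\end{itemize}
If all three hold, we call $f$ \emph{admissible}, $c$ its \emph{residue} and $F$ its \emph{hull}. For univalent functions, (H.1) and (H.2) are preserved by composition and inversion, under which residues add and change sign, respectively \cite[Propositions~B.1 and B.2]{Mu}.

\subsection{Evolution families and driving measures}

Let $I$ be $[0,T]$ or $[0,T)$, where $T=\infty$ is allowed in the latter case.

\begin{definition}
An \emph{evolution family} over parallel slit half-planes $(D_t)_{t\in I}$ consists of admissible mappings $\phi_{t,s}\colon D_s\to D_t$, $s\le t$, such that $\phi_{t,t}=\id$, $\phi_{t,s}=\phi_{t,r}\circ\phi_{r,s}$ for $s\le r\le t$, and the residue of $\phi_{t,0}$ is continuous in $t$.

A \emph{driving measure} is a Borel measure $\nu$ on $I\times\R$ such that $\lambda(t):=\nu([0,t]\times\R)$ is finite and continuous with $\lambda(0)=0$. It \emph{drives} $(\phi_{t,s})$ if
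\begin{equation}\label{eq:KL}
\phi_{t,s}(z)=z+\pi\int_{(s,t]\times\R}\Psi_{D_r}(\phi_{r,s}(z),\xi)\,\nu(dr\,d\xi),\qquad s\le t,\ z\in D_s.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:bij}
\begin{enumerate}
\item Every evolution family is driven by exactly one driving measure, and the residue of $\phi_{t,0}$ is $\lambda(t)$.
\item For every parallel slit half-plane $D$ and every driving measure $\nu$, there is exactly one pair of a family $(D_t)_{t\in I}$ with $D_0=D$ and an evolution family over it driven by $\nu$.
\end{enumerate}
\end{theorem}

For $\nu=2\,dt\,\nu_t(d\xi)$, the equation \eqref{eq:KL} is the integrated form of \eqref{eq:intro}. Conformal mappings preserve the number and the non-degeneracy of the slits. Hence we obtain the following.

\begin{corollary}
The evolution family of \cite[Theorem~2.5]{Mu}, together with its slit motion, is determined by $D$ and $(\nu_t)$. The assumption on the supports in \cite[Theorem~2.6]{Mu} is unnecessary.
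\end{corollary}

The bijection in Theorem~\ref{thm:bij} is a homeomorphism in the following sense.

\begin{theorem}\label{thm:cont}
Let $I=[0,T]$, and let $\nu^n$ and $\nu$ drive evolution families $(\phi^n_{t,s})$ and $(\phi_{t,s})$ with the same initial domain $D$. Then $\nu^n\to\nu$ weakly if and only if, for each $t\in I$, $\lambda^n(t)\to\lambda(t)$ and $\phi^n_{t,0}\to\phi_{t,0}$ locally uniformly on $D$.
\end{theorem}

\subsection{Reversed chains and their explosion}

A \emph{reversed chain} in $D$ is a family of admissible mappings $f_t\colon D_t\to D$, $t\in I$, with $f_0=\id$, whose hulls $F_t$ are non-decreasing and whose residues are continuous in $t$. It is \emph{driven} by $\nu$ if $g_t:=f_t^{-1}$ satisfies
\begin{equation}\label{eq:rev}
g_t(z)=z-\pi\int_{(0,t]\times\R}\Psi_{D_r}(g_r(z),\xi)\,\nu(dr\,d\xi),\qquad z\in D\setminus F_t.
\end{equation}
Each slit $S$ of $D$ corresponds under $g_t$ to a slit of $D_t$, whose height we denote by $y_S(t)$.

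Suppose that the chain is defined on a bounded interval $[0,\zeta)$ and has bounded residues. We shall see that one component $\Omega$ of the interior of $D\setminus\bigcup_{t<\zeta}F_t$ contains a half-plane; it is the Carath\'eodory kernel of the domains $D\setminus F_t$. We define the \emph{limit hull} $F_\zeta$ as the part in $\HH$ of the component of $\hat\C\setminus\Omega$ that contains $\R$. It is an $\HH$-hull, and each slit of $D$ either lies in it or is disjoint from it.

\begin{theorem}\label{thm:expl}
Let $D$ be a parallel slit half-plane and $\nu$ a driving measure on $[0,\infty)\times\R$. There is a unique maximal reversed chain in $D$ driven by $\nu$, and its time interval has the form $[0,\zeta)$. If $\zeta<\infty$, then the following hold:
\begin{enumerate}
\item a slit $S$ meets $F_\zeta$ if and only if $y_S(t)\to0$ as $t\uparrow\zeta$;
\item at least one slit meets $F_\zeta$;
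\item $\lambda(\zeta)\ge\eta_D^2/2$.
\end{enumerate}
\end{theorem}

For $\lambda(t)=2t$, (iii) reads $\zeta\ge\eta_D^2/4$. Equality holds for $K=\{i\}$ and $\nu=2\,dt\,\delta_0(d\xi)$, since then $R_{D_t}=0$ and $g_t(z)=\sqrt{z^2+4t}$.

Now let $D$ have finitely many slits. We call an $\HH$-hull $F$ a \emph{filled hull} of $D$ if each slit either lies in $F$ or is disjoint from it, and if some conformal mapping with (H.1) and (H.2) takes a parallel slit half-plane onto $D\setminus F$. This mapping is unique (Section~\ref{sec:global}), and its residue is the \emph{capacity} of $F$. For a family of filled hulls $F_t$, we again denote these mappings by $f_t=g_t^{-1}\colon D_t\to D\setminus F_t$.

\begin{theorem}\label{thm:global}
Let $D$ have finitely many slits. Then \eqref{eq:rev} is a one-to-one correspondence between driving measures on $[0,\infty)\times\R$ and non-decreasing families $(F_t)_{t\ge0}$ of filled hulls with $F_0=\emptyset$ and continuous capacity.
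\end{theorem}

\subsection{Dependence of the kernel on the domain}

We say that $w$ \emph{carries $K$ to $K'$} if $w$ maps $U\setminus K$ conformally onto $U'\setminus K'$ for some neighborhoods $U$ of $K$ and $U'$ of $K'$, and $w(z)\to K'$ exactly when $z\to K$. This relation is preserved by composition and inversion. If $K'$ has no interior, then it is the cluster set of $w$ at $K$.

The results above rest on the following estimate. Here and below, $C$ denotes an absolute constant whose value may change.

\begin{theorem}\label{thm:Lip}
Let $D$ and $\tilde D$ be parallel slit half-planes, and let $\eta\le\eta_D\wedge\eta_{\tilde D}$ be a positive number. Let $w\colon D\cap\HH_{\eta/4}\to\tilde D$ be holomorphic, carry $K$ to $\tilde K$, and satisfy $|w(z)-z|\le\delta\le\eta/20$. Then, for all $\xi\in\R$,
\begin{align}
|R_{\tilde D}(z,\xi)-R_D(z,\xi)|&\le C\delta/\eta^2,&&|\Im z|\le\eta/2,\label{eq:Lip1}\\
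|\Psi_{\tilde D}(w(z),\xi)-\Psi_D(z,\xi)|&\le C\delta/\eta^2,&&z\in D\cap\HH_{\eta/3}.\label{eq:Lip2}
\end{align}
\end{theorem}

\section{Darned functions}\label{sec:darned}

Until Lemma~\ref{lem:extremal}, $D=\HH\setminus K$ need not be a parallel slit half-plane. A \emph{contour} is a positively oriented, piecewise smooth Jordan curve $\Gamma\subset D$ whose interior $\ins\Gamma$ contains $K$. The set $D(\Gamma):=\ins\Gamma\setminus K$ is connected because $D$ is.

\begin{lemma}\label{lem:inv}
Let $w$ carry $K$ to $K'$. Then $h$ is darned along $K'$ if and only if $h\circ w$ is darned along $K$. In particular, $w$ is darned if and only if $D'$ is a parallel slit half-plane.
\end{lemma}

\begin{proof}
Take cut-offs $\chi,\chi_1$ for $K'$, supported close to $K'$, with $\chi_1=1$ on the support of $\chi$. If $u_n\in\mathcal C(D')$ converges to $\chi\Im h$, then so does $\chi_1u_n$. The functions $(\chi_1u_n)\circ w$, extended by zero, belong to $\mathcal C(D)$. They converge to $(\chi\circ w)\Im(h\circ w)$ by the conformal invariance of the Dirichlet integral, and $\chi\circ w$ extends to a cut-off for $K$. The converse follows by symmetry.
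\end{proof}

\begin{lemma}\label{lem:Stokes}
Let $\Gamma$ be a contour, and let $f$ and $h$ be darned and holomorphic on an open set $V\supset D(\Gamma)\cup\Gamma$.
\begin{enumerate}
\item If $p$ is real and smooth on $V$ with finite Dirichlet integral on $D(\Gamma)$, then $\int_{D(\Gamma)}dp\wedge d\Im f=\int_\Gamma p\,d\Im f$.
\item $\Im\int_\Gamma f\,dh=0$.
\item Let $f$ be non-constant. For $w\notin f(\Gamma)$, let $n(w)$ be the number of solutions of $f=w$ in $D(\Gamma)$, and let $N(w)$ be the winding number of $f(\Gamma)$ around $w$. Then $n\le N$, with equality almost everywhere.
\item A locally uniform limit on $V$ of darned functions is darned.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $q\in C^\infty(D)$ have finite Dirichlet integral. For $u\in\mathcal C(D)$, the form $q\,du$ has compact support, so $\int_Ddq\wedge du=0$. This identity extends to $u\in\mathcal F(D)$. Take cut-offs $\chi,\chi_1$ supported in $\ins\Gamma$ with $\chi_1=1$ on the support of $\chi$. The choice $q=\chi p$, $u=\chi_1\Im f$ shows that $\chi p$ contributes zero to both sides. Stokes' theorem applies to $(1-\chi)p$.

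(ii) The left-hand side is $\int_\Gamma\Re f\,d\Im h-\int_\Gamma\Re h\,d\Im f$. By (i), both integrals equal $\int_{D(\Gamma)}\nabla\Re f\cdot\nabla\Re h$.

(iii) For real $\rho\in C_c^\infty(\C)$, the function $P(\alpha+i\beta):=\int_{-\infty}^\alpha\rho(s+i\beta)\,ds$ has bounded gradient. By (i) with $p=P\circ f$ and Green's formula,
\[
\int_\C\rho\,n=\int_{D(\Gamma)}\rho(f)|f'|^2=\int_{f(\Gamma)}P\,d\beta=\int_\C\rho\,N.
\]
Hence $n=N$ almost everywhere. As $n$ is lower semicontinuous and $N$ is locally constant, $n\le N$.

(iv) By (i), $\int_{D(\Gamma)}|f'|^2=\int_\Gamma\Re f\,d\Im f$. Applied to differences, this shows that $\chi\Im f_n$ is a Cauchy sequence in $\mathcal F(D)$ whenever the darned functions $f_n$ converge locally uniformly.
\end{proof}

By (iii), $f(D(\Gamma))$ lies in the convex hull of $f(\Gamma)$. We call this the \emph{maximum principle}. Applied to large rectangles, it has two consequences:
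\begin{itemize}
\item If $f$ is darned on $D$ and $\liminf\Im f\ge0$ at $\R\cup\{\infty\}$, then $\Im f\ge0$.
\item Let $0<a<\eta_D$. If $f$ is darned, holomorphic near $D\cap\overline{\HH_a}$, and tends to $0$ at infinity there, then $|f|\le\sup_{\Im z=a}|f(z)|$ on $D\cap\HH_a$.
\end{itemize}

\begin{lemma}\label{lem:univ}
In Lemma~\ref{lem:Stokes}, suppose that $f$ is univalent near $\Gamma$ and $f(\Gamma)\subset\HH$. Then $f$ maps $D(\Gamma)$ conformally onto $\ins f(\Gamma)\setminus K'$ for a compact null set $K'\subset\ins f(\Gamma)$. It carries $K$ to $K'$, and $\HH\setminus K'$ is a parallel slit half-plane.
\end{lemma}

\begin{proof}
Since $0\le n\le N$, we have $N=1$ inside the Jordan curve $f(\Gamma)$ and $N=0$ outside. As $f$ is open, it maps $D(\Gamma)$ injectively onto an open subset of $\ins f(\Gamma)$ of full measure. It is a homeomorphism near $\Gamma$, so the omitted set $K'$ is compact and $f$ carries $K$ to $K'$. The set $\HH\setminus K'$ is connected because $f(D(\Gamma))$ is. Now apply Lemma~\ref{lem:inv}.
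\end{proof}

The next lemma is the extremal property of Gr\"otzsch and de Possel.

\begin{lemma}\label{lem:extremal}
Let $D$ be a parallel slit half-plane, and let $\Sigma$ be $K$ or $K\cup K^*$. If $\iota(z)=z+b/z+\cdots$ is univalent on $\hat\C\setminus\Sigma$, then $\Re b\le0$, with equality only for $\iota=\id$. Moreover, $K$ has area zero, and each slit is a horizontal segment or a point.
\end{lemma}

\begin{proof}
Let $A:=\{|z|<r\}\setminus\Sigma$ with $r$ large. Lemma~\ref{lem:Stokes}~(i) for $f=\id$, together with its mirror image, gives $\int_A\partial_xp=\int_{|z|=r}p\,dy$ for real smooth $p$ of finite Dirichlet integral. The choice $p=x$ shows that $A$ has area $\pi r^2$. The function $h:=\iota-\id$ has finite Dirichlet integral on $A$, and $p=\Re h$ gives $\int_A\Re h'=\pi\Re b$. The image of $\{|z|=r\}$ encloses an area of at most $\pi r^2$. Hence
\[
\pi r^2\ge\int_A|\iota'|^2=\pi r^2+2\pi\Re b+\int_A|h'|^2,
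\]
which proves the first assertion.

Let $S$ be a slit that is not a point. Its complement is simply connected, so some $\iota=z+b/z+\cdots$ maps $\hat\C\setminus S$ conformally onto the complement of a horizontal segment. The first assertion applies to $\iota$ and, after a translation, to $\iota^{-1}$. Thus $\Re b=0$ and $\iota=\id$.
\end{proof}

\section{Analysis of the complex Poisson kernel}\label{sec:kernel}

From now on, $D$ is a parallel slit half-plane.

\subsection{Construction and bounds}

\begin{proposition}\label{prop:kernel}
The kernel $\Psi_D$ exists uniquely and has the following properties.
\begin{enumerate}
\item $R_D(\cdot,\xi)$ is continuous in $\xi$ and tends to $0$ as $|\xi|\to\infty$, both locally uniformly on $\hat D$. As $z\to\infty$, $R_D(z,\xi)=O(z^{-2})$ uniformly in $\xi$.
\item $\Im\Psi_D>0$, and $\int_\R\Im\Psi_D(x+iy,\xi)\,dx=1$ for $0<y<\eta_D$.
\item $|\Psi_D(z,\xi)|\le1/(\Im z\wedge(\eta_D/2))$ for $z\in D$.
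\item If $H\ge0$ and $K\cap\HH_H=\emptyset$, then $\pi|\Psi_D(z,\xi)|\le1/(\Im z-H)$ on $\HH_H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Uniqueness follows from the maximum principle. For existence, let $g$ be holomorphic on $\HH$, and fix a cut-off $\chi$. Let $u\in\mathcal F(D)$ be such that $\nabla u$ is the orthogonal projection of $\nabla(\chi\Im g)$ onto the gradients of $\mathcal F(D)$ in $L^2(D)$. Then $v:=u-\chi\Im g$ is orthogonal to $\mathcal C(D)$, and so it is harmonic on $D$.

Given a smooth Jordan curve in $D$, test against an element of $\mathcal C(D)$ that equals $1$ inside the curve and drops to $0$ in a thin collar. This shows that $v$ has no flux across the curve. Hence $v=\Im h$ for a holomorphic function $h$ on $D$. Since $v$ has zero trace on $\R$ and finite Dirichlet integral, $h$ extends by reflection to $\hat D$, the point $\infty$ included. We normalize $h(\infty)=0$. The function $g+h$ is darned because $\Im(g+h)=(1-\chi)\Im g+u$.

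The mapping $g\mapsto h$ is real-linear, and $\|h'\|_{L^2(D)}\le\|\nabla(\chi\Im g)\|_{L^2(D)}$. It is therefore continuous for locally uniform convergence on $\HH$ and on $\hat D$. Taking $g(z)=1/(\pi(\xi-z))$, we obtain $\Psi_D$ and the first half of (i).

For a contour $\Gamma$ and large $r$, symmetry gives
\[
\int_{|z|=r}R_D\,dz=2i\,\Im\int_\Gamma R_D\,dz=2i\,\Im\int_\Gamma\Psi_D\,dz.
\]
This vanishes by Lemma~\ref{lem:Stokes}~(ii), because the identity is darned. Thus $R_D$ has a double zero at $\infty$, and Schwarz's lemma completes the proof of (i).

The positivity in (ii) follows from the maximum principle. By Cauchy's theorem, the integral of $R_D$ over $\R+iy$ equals its integral over $\R$, which is real. The Cauchy kernel contributes $1$, and (ii) follows.

If $0<y\le\eta_D/2$, then the disk with center $x+iy$ and radius $y$ lies in $D$. The gradient estimate for positive harmonic functions gives $|\partial_z\Psi_D|\le2\Im\Psi_D/y$ at its center. Hence $\int|\partial_z\Psi_D(x+iy,\xi)|\,dx\le2/y$. As $\Psi_D$ vanishes at both ends of the line, $|\Psi_D|\le1/y$ on it. The maximum principle gives the rest of (iii).

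Finally, $\pi\Psi_D(\cdot+iH,\xi)$ maps $\HH$ into itself and is asymptotic to $-1/z$. By Nevanlinna's representation, it is $\int(s-z)^{-1}\sigma(ds)$ for a probability measure $\sigma$. This gives (iv).
\end{proof}

By (i) and Lemma~\ref{lem:Stokes}~(iv), $\int\Psi_D(\cdot,\xi)\,\mu(d\xi)$ is darned for every finite signed measure $\mu$. This function determines $\mu$ by Stieltjes inversion, since $\Im R_D$ vanishes on $\R$.

\subsection{Integral representation}

The following extends \cite[Theorem~2.7]{Mu} to our domains.

\begin{proposition}\label{prop:rep}
For a univalent function $f\colon D\to\HH$, the following are equivalent:
\begin{enumerate}
\item $f$ is an admissible mapping into some parallel slit half-plane $D'$;
\item $f$ is darned, and $f(iy)-iy=O(1/y)$ as $y\to\infty$;
\item $f(z)=z+\pi\int_\R\Psi_D(z,\xi)\,\mu(d\xi)$ for a finite positive measure $\mu$.
\end{enumerate}
In this case, the residue of $f$ is $\mu(\R)$, and $f$ carries $K$ to $K'$. In particular, $f$ determines $D'$.
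\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). We have $f(D)=G\setminus K'$ with $G\supset K'$ simply connected. Let $\Gamma$ be a contour and $A:=\HH\setminus\overline{\ins\Gamma}$. The set $f(A)$ is connected and, by (H.1), unbounded. Hence it is the part of $G\setminus K'$ outside $f(\Gamma)$, and $f(D(\Gamma))$ is the part inside. Since $f(A)$ is doubly connected, no point of $K'$ lies outside $f(\Gamma)$. Thus $f$ carries $K$ to $K'$, and it is darned by Lemma~\ref{lem:inv}. The bound follows from (H.2).

(ii)$\Rightarrow$(iii). By Cauchy's formula, there is a holomorphic function $p$ on $\hat\C\setminus K$ with $p(\infty)=0$ such that $f-p$ extends holomorphically to $\HH$. Put $f_1(z):=p(z)+\overline{p(\bar z)}$ and $f_0:=f-f_1$. Then $f_0$ is holomorphic on $\HH$. Since $\Im f>0$ and $\Im f_1=0$ on $\R\cup\{\infty\}$, we have $\Im f_0\ge0$. Also $f_0(iy)-iy=O(1/y)$. By Nevanlinna's representation, $f_0(z)=z+\int(\xi-z)^{-1}\mu(d\xi)$ with $\mu$ finite and positive. The difference of the two sides of (iii) is now darned, holomorphic on $\hat D$, real on $\R$ and zero at $\infty$. It vanishes by the maximum principle.

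(iii)$\Rightarrow$(i). Proposition~\ref{prop:kernel}~(i) and dominated convergence give (H.1), and (H.2) with $c=\mu(\R)$. Apply Lemma~\ref{lem:univ} to increasing contours $\Gamma_n$ that exhaust $\HH$. The set $K'$ does not depend on $n$, and $f(D)\cup K'=\bigcup_n\ins f(\Gamma_n)$ is a simply connected domain. This gives (H.3).
\end{proof}

Consequently, an admissible mapping with residue $c$ satisfies $\Im f(z)\ge\Im z$ and
\begin{equation}\label{eq:disp}
|f(z)-z|\le\frac{\pi c}{\Im z\wedge(\eta_D/2)},\qquad |f(z)-z|\le\frac c{\Im z-H},
\end{equation}
the latter for $z\in\HH_H$ with $H$ as in Proposition~\ref{prop:kernel}~(iv). In particular, $\eta_{D'}\ge\eta_D$, and $K'$ lies within distance $2\pi c/\eta_D$ of $K$.

\subsection{Proof of Theorem~\ref{thm:Lip}}

For a function $h$, put $\|h\|_y:=\int_\R|\Im h(x+iy)|\,dx$.

\begin{lemma}\label{lem:L1}
Let $0<a<b<\eta_D$. If $W$ is darned, holomorphic near $D\cap\overline{\HH_a}$, and tends to $0$ at infinity there, then $\|W\|_b\le\|W\|_a$.
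\end{lemma}

\begin{proof}
Assume that $m(\xi):=\Im W(\xi+ia)$ is integrable. Let $D^a:=\HH\setminus(K-ia)$, which is a parallel slit half-plane, and put $P(z):=\int\Psi_{D^a}(z,\xi)m(\xi)\,d\xi$. By \eqref{eq:R}, $\Im P$ has boundary values $m$ on $\R$ and $0$ at $\infty$. The maximum principle yields $\Im W(z+ia)=\Im P(z)$. Now use Proposition~\ref{prop:kernel}~(ii) at the height $b-a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lip}]
By scaling, we may assume $\eta=9$. Fix $\xi$, write $\Psi:=\Psi_D(\cdot,\xi)$ and $\tilde\Psi:=\Psi_{\tilde D}(\cdot,\xi)$, and put
\[
E:=\tilde\Psi-\Psi,\qquad W:=\tilde\Psi\circ w-\Psi.
\]
The function $E$ is holomorphic in $|\Im z|<9$, real on $\R$, and $O(z^{-2})$ at infinity. The function $W$ is darned along $K$ by Lemma~\ref{lem:inv}, and it tends to $0$ at infinity.

If $3\le\Im z\le6$, then $\Im\tilde\Psi$ is positive and harmonic on the disk with center $z$ and radius $3$. Harnack's inequality and the gradient estimate give
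\begin{equation}\label{eq:WE}
|W(z)-E(z)|=|\tilde\Psi(w(z))-\tilde\Psi(z)|\le C\delta\,\Im\tilde\Psi(z).
\end{equation}
By Proposition~\ref{prop:kernel}~(ii), $\|W-E\|_y\le C\delta$ for $y=3$ and $y=6$. The Poisson formula for the strip $0<\Im z<6$ gives $\|E\|_y\le(y/6)\|E\|_6<\infty$ for $0\le y\le6$. Combining these facts with Lemma~\ref{lem:L1}, we obtain
\[
\|E\|_6\le\|W\|_6+C\delta\le\|W\|_3+C\delta\le\|E\|_3+2C\delta\le\tfrac12\|E\|_6+2C\delta.
\]
Hence $\|E\|_y\le C\delta$ for $|y|\le6$.

Next, $|E'(z)|$ is at most $C$ times the integral of $|\Im E|$ over the unit disk centered at $z$. Thus $\int|E'(x+iy)|\,dx\le C\delta$ for $|y|\le5$. Since $E$ vanishes at infinity, $|E|\le C\delta$ in this strip, which proves \eqref{eq:Lip1}. By \eqref{eq:WE} and Proposition~\ref{prop:kernel}~(iii), $|W|\le C\delta$ on the line $\Im z=3$. The maximum principle gives \eqref{eq:Lip2}.
\end{proof}

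For real $\tau$, we have $\Psi_{D+\tau}(z+\tau,\xi+\tau)=\Psi_D(z,\xi)$. Taking $w(z)=z+\tau$ with $\tau$ small in \eqref{eq:Lip2}, we get
\begin{equation}\label{eq:Lipxi}
|\Psi_D(z,\xi)-\Psi_D(z,\xi')|\le C|\xi-\xi'|/\eta^2,\qquad z\in D\cap\HH_{\eta/3},\ \eta\le\eta_D.
\end{equation}

\section{Proof of Theorem~\ref{thm:bij}}\label{sec:bij}

Since $\lambda$ is continuous, Picard's iteration and Gronwall's inequality apply to equations of the form \eqref{eq:KL} as they do to ordinary differential equations. We shall use the following observation several times.

\begin{lemma}\label{lem:mass}
Suppose that \eqref{eq:KL} holds for a fixed $s$, all times up to $t$, and $z=iy$ with $y$ large. If the slits of $D_r$, $s\le r\le t$, have bounded heights, then
\[
\lim_{y\to\infty}-iy\,(\phi_{t,s}(iy)-iy)=\nu((s,t]\times\R).
\]
\end{lemma}

\begin{proof}
Let $H$ bound the heights. Since $\Im\phi_{r,s}(iy)\ge y$, the integrand is at most $1/(\pi(y-H))$ in modulus. In particular, $\phi_{r,s}(iy)=iy+O(1/y)$. For fixed $(r,\xi)$, we have $-\pi z\Psi_{D_r}(z,\xi)\to1$ as $z\to\infty$. The claim follows by dominated convergence.
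\end{proof}

\subsection{From evolution families to driving measures}\label{sec:derive}

We prove Theorem~\ref{thm:bij}~(i). It suffices to treat $I=[0,T]$. Let $\ell(t)$ be the residue of $\phi_{t,0}$, and let $\mu_{t,s}$ represent $\phi_{t,s}$ as in Proposition~\ref{prop:rep}. Its mass is $\ell(t)-\ell(s)$. For $z\in D_s$, put
\[
G(r,\xi):=\Psi_{D_r}(\phi_{r,s}(z),\xi),\qquad r\in[s,T].
\]
Apply \eqref{eq:Lip2} with $w=\phi_{r',r}$ and $\eta=\eta_{D_0}\wedge\Im z$, and use \eqref{eq:disp}. This shows that $G$ is continuous in $r$, uniformly in $\xi$. By Proposition~\ref{prop:kernel}~(i), $G$ is then continuous on $[s,T]\times\R$ and vanishes at infinity.

Let $t_k:=kT2^{-n}$ and $\nu^n:=\sum_{0\le k<2^n}\delta_{t_k}\otimes\mu_{t_{k+1},t_k}$. Along a subsequence, $\nu^n$ converges vaguely to a measure $\nu$. Since $\ell$ is continuous, $\nu([s,t]\times\R)\le\ell(t)-\ell(s)$, so $\nu$ is a driving measure. For $s=0$, dyadic $t/T$ and large $n$, telescoping gives
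\[
\phi_{t,0}(z)-z=\pi\int_{[0,t)\times\R}G\,d\nu^n.
\]
As $\nu$ does not charge $\{t\}\times\R$, we may pass to the limit. We obtain \eqref{eq:KL} for $s=0$, first for dyadic $t/T$ and then for all $t$ by continuity. Subtraction gives \eqref{eq:KL} for general $s$ and $z\in\phi_{s,0}(D_0)$. Both sides are holomorphic on $D_s$, so the equation holds there.

By Lemma~\ref{lem:mass}, any measure that drives the family satisfies $\lambda=\ell$. Let $\nu$ and $\nu'$ be two such measures, and disintegrate them as $d\ell(r)\,\nu_r(d\xi)$ and $d\ell(r)\,\nu_r'(d\xi)$. Use \eqref{eq:KL} with $s=0$ and $z$ in a countable dense set. For $d\ell$-almost every $r$, the function $\int\Psi_{D_r}(\cdot,\xi)\,(\nu_r-\nu_r')(d\xi)$ then vanishes on $\phi_{r,0}(D_0)$, and hence on $D_r$. Thus $\nu_r=\nu_r'$ and $\nu=\nu'$. \qed

\subsection{A vector field on a Banach space}\label{sec:field}

Suppose that $\eta_D\ge10$. Let $X$ be the space of bounded darned holomorphic functions on $D\cap\HH_1$ with the supremum norm. It is a real Banach space by Lemma~\ref{lem:Stokes}~(iv). Put $B:=\{u\in X\mathrel{;}\|u\|\le1/10\}$.

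Let $u\in B$ and $\varphi:=\id+u$, which is darned. If $\varphi(z)=\varphi(z')$, then $|z-z'|\le1/5$. If moreover $z$ is at distance more than $1/2$ from the boundary of $D\cap\HH_1$, then $|u'|\le1/3$ on the segment $[z,z']$, and so $z=z'$. Lemma~\ref{lem:univ} therefore applies to the boundaries of the rectangles $[-n,n]\times[2,n]$ for large $n$. It shows that $\varphi$ is univalent on $D\cap\HH_2$ and carries $K$ to a set $K^u$, and that $D^u:=\HH\setminus K^u$ is a parallel slit half-plane. Clearly $\eta_{D^u}>9$. A count of winding numbers gives
\[
D^u\cap\HH_{9/4}\subset\varphi(D\cap\HH_2)\subset D^u.
\]
Below, $\varphi^{-1}$ means the inverse of the restriction of $\varphi$ to $D\cap\HH_2$. The points with $1<\Im z\le2$ are also mapped into $D^u$, so we can define
\[
\mathbf V(u,\xi):=\pi\Psi_{D^u}(\varphi(\cdot),\xi).
\]

\begin{lemma}\label{lem:field}
$\mathbf V$ maps $B\times\R$ into $X$, $\|\mathbf V\|\le C$, and
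\[
\|\mathbf V(u,\xi)-\mathbf V(\tilde u,\xi')\|\le C(\|u-\tilde u\|+|\xi-\xi'|).
\]
\end{lemma}

\begin{proof}
The function $\mathbf V(u,\xi)$ is darned by Lemma~\ref{lem:inv}. Since $\Im\varphi>9/10$, the bound follows from Proposition~\ref{prop:kernel}~(iii), and the estimate in $\xi$ from \eqref{eq:Lipxi} with $\eta=2$.

Let $\tilde\varphi:=\id+\tilde u$. Theorem~\ref{thm:Lip} applies to $D^u$, $D^{\tilde u}$ and $w=\tilde\varphi\circ\varphi^{-1}$, with $\eta=9$ and $\delta=\|u-\tilde u\|$. At points with $\Im\varphi(z)>3$, the required estimate is \eqref{eq:Lip2}. At the other points, it follows from \eqref{eq:Lip1}, because $|\partial_z\Psi_{D^{\tilde u}}|\le C$ on the strip $9/10\le\Im z\le4$.
\end{proof}

\subsection{From driving measures to evolution families}

In the next proposition, the domain may be prescribed at any time. This will also give the reversed chains.

\begin{proposition}\label{prop:local}
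There is an absolute constant $c_0>0$ with the following property. Let $J$ be a compact interval, $t_0\in J$, and $\eta\le\eta_D$. Suppose that $\nu(J\times\R)\le c_0\eta^2$.
\begin{enumerate}
\item There is an evolution family on $J$ driven by $\nu$ with $D_{t_0}=D$.
\item There is at most one such family with $\eta_{D_t}\ge\eta$ for all $t\in J$.
\end{enumerate}
\end{proposition}

\begin{proof}
By scaling, we may assume $\eta=10$. Put $m:=\nu(J\times\R)\le100c_0$. If $c_0$ is small, then Lemma~\ref{lem:field} and the contraction principle give a unique continuous path $u\colon J\to B$ with
\begin{equation}\label{eq:Banach}
u_t=\int_{t_0}^t\!\int_\R\mathbf V(u_r,\xi)\,\nu(dr\,d\xi).
\end{equation}
Here the time integral is oriented. We also require $2\pi m\le1/10$.

(i) Put $\varphi_t:=\id+u_t$ and $D_t:=D^{u_t}$. The sets $K_t$ move continuously in the Hausdorff metric. We solve
\begin{equation}\label{eq:ODE}
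z(t)=z+\pi\int_{(s,t]\times\R}\Psi_{D_r}(z(r),\xi)\,\nu(dr\,d\xi),\qquad z(t)\in D_t,
\end{equation}
for each $z\in D_s$. Locally in $(r,z)$, the kernel is Lipschitz in $z$ uniformly in $\xi$, by Proposition~\ref{prop:kernel}~(iii) and Cauchy's estimate. Hence two solutions that agree at one time agree at all times.

If $\Im z>3$, then $z(t)=\varphi_t(\varphi_s^{-1}(z))$ is a solution by \eqref{eq:Banach}. If $\Im z<4$, we work in the strip $0<\Im z<9/2$, where the kernel is continuous in $(r,z,\xi)$ by \eqref{eq:Lip1} and \eqref{eq:Lipxi}. The imaginary part of a solution is non-decreasing. The integrand is therefore bounded along the solution, which moves by at most $\pi m/4$ once it is above the height $4$. Thus the solution stays in the strip up to the end of $J$, and it depends holomorphically on $z$.

By uniqueness, the two constructions agree on their overlap. They define univalent mappings $\phi_{t,s}\colon D_s\to D_t$, $z\mapsto z(t)$, which obey the composition rule and \eqref{eq:KL}. Near $K_s$ we have $\phi_{t,s}=\varphi_t\circ\varphi_s^{-1}$, so $\phi_{t,s}$ carries $K_s$ to $K_t$ and is darned. By Lemma~\ref{lem:mass} and Proposition~\ref{prop:rep}, it is admissible into $D_t$ with residue $\nu((s,t]\times\R)$.

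(ii) Consider any such family. Its residues are at most $m$ by Lemma~\ref{lem:mass}. By \eqref{eq:disp}, $|\phi_{t,s}-\id|\le1/10$ on $D_s\cap\overline{\HH_{1/2}}$. Lemma~\ref{lem:univ}, applied to rectangles with base at the height $1/2$, shows that $\phi_{t,s}(D_s\cap\HH_{1/2})\supset D_t\cap\HH_1$. We can therefore define on $D\cap\HH_1$
\[
\varphi_t:=\phi_{t,t_0}\quad(t\ge t_0),\qquad\varphi_t:=\phi_{t_0,t}^{-1}\quad(t\le t_0).
\]
The mapping $\varphi_t$ carries $K$ to $K_t$. Hence $u_t:=\varphi_t-\id$ belongs to $B$, and $D^{u_t}=D_t$. We have $\phi_{t,s}\circ\varphi_s=\varphi_t$, so \eqref{eq:KL} gives \eqref{eq:Banach} pointwise. As $\mathbf V$ is bounded, $u$ is continuous in $X$. It is thus the unique solution of \eqref{eq:Banach}. This determines $D_t$, and it determines $\phi_{t,s}$ by the identity theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bij}~(ii)]
Along any evolution family, $\eta_{D_t}$ is non-decreasing. Choose a positive number $\eta\le\eta_D$, and divide $I$ into compact intervals of mass at most $c_0\eta^2$, finitely many in each $[0,t]\subset I$. Apply Proposition~\ref{prop:local} to them in turn, with $t_0$ the left endpoint, and compose the resulting mappings. The composites are admissible by Proposition~\ref{prop:rep}, and they satisfy \eqref{eq:KL}. Part (ii) of Proposition~\ref{prop:local} gives uniqueness on each interval, and hence on $I$.
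\end{proof}

The uniqueness argument can also be run from right to left, with $\eta$ at most $\eta_{D_0}$ for both families compared. This gives the following.

\begin{corollary}\label{cor:back}
An evolution family on $[0,T]$ is determined by its driving measure and $D_T$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:cont}}\label{sec:cont}

\begin{lemma}\label{lem:conv}
Let $f_n\colon D\to D^n$ be admissible with bounded residues, and let $f_n\to f$ locally uniformly. Then $f$ is admissible into some $D'$, and $K^n\to K'$ in the Hausdorff metric. For each $z\in D$, $\Psi_{D^n}(f_n(z),\xi)\to\Psi_{D'}(f(z),\xi)$ uniformly in $\xi$.
\end{lemma}

\begin{proof}
The limit $f$ is darned and inherits \eqref{eq:disp}. It is therefore univalent by Hurwitz's theorem and admissible by Proposition~\ref{prop:rep}. By the maximum principle, $f_n\to f$ uniformly near $K$. Thus the cluster sets $K^n$ converge to $K'$.

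Let $\xi_n\to\xi\in\R\cup\{\infty\}$, and let $\eta\le\eta_D$ be a positive number. By Proposition~\ref{prop:kernel}~(iii) and symmetry, $|R_{D^n}(\cdot,\xi_n)|\le C/\eta$ where $|\Im z|\ge\eta/2$. The classical maximum principle extends this bound to the remaining strip. Let $R$ be a subsequential limit of these functions on $\widehat{D'}$. Put $g(z):=1/(\pi(\xi-z))$, with $g=0$ if $\xi=\infty$. The function $(g+R)\circ f$ is a locally uniform limit of darned functions, so $g+R$ is darned along $K'$. By the maximum principle, $g+R$ is $\Psi_{D'}(\cdot,\xi)$ if $\xi\in\R$, and $0$ if $\xi=\infty$. Since $(\xi_n)$ was arbitrary, the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Under either condition, $\lambda^n\to\lambda$ pointwise, and hence uniformly. Suppose that $\nu^n\to\nu'$ vaguely along a subsequence. Then $\nu'$ is a driving measure. We claim that $\phi^n_{t,0}$ converges along this subsequence to the family driven by $\nu'$ from $D$.

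By \eqref{eq:disp} and the Arzel\`a--Ascoli theorem, every further subsequence has a subsequence along which $\phi^n_{t,0}(z)$ converges to a limit $h_t(z)$, uniformly in $t$ and locally uniformly in $z$. Each $h_t$ is admissible into some $D_t'$. Apply Lemma~\ref{lem:conv} to $\phi^n_{t_n,0}$ and to $h_{t_n}$ for arbitrary convergent sequences $(t_n)$. It follows that $\Psi_{D^n_r}(\phi^n_{r,0}(z),\xi)$ converges uniformly in $(r,\xi)$ to $\Psi_{D_r'}(h_r(z),\xi)$, which is continuous and vanishes at infinity. Hence $h_t$ satisfies \eqref{eq:KL} with $s=0$ and the measure $\nu'$. Its residue is continuous by Lemma~\ref{lem:mass}.

The mappings $\phi^n_{t,s}$ are defined and bounded on each compact subset of $D_s'$ for large $n$. They converge to $h_t\circ h_s^{-1}$ on $h_s(D)$, and hence converge on $D_s'$ by Vitali's theorem. The limit is univalent, inherits \eqref{eq:disp}, and carries $K_s'$ to $K_t'$, so it is admissible. By the identity theorem, these limits form an evolution family. As in Section~\ref{sec:derive}, the equation for $s=0$ implies that $\nu'$ drives it. Theorem~\ref{thm:bij}~(ii) now proves the claim.

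The ``only if'' part is the case $\nu'=\nu$. Conversely, suppose that the mappings converge. The claim and Theorem~\ref{thm:bij}~(i) show that every vague limit point of $(\nu^n)$ is $\nu$. Since the total masses converge, $\nu^n\to\nu$ weakly.
\end{proof}

\section{Proof of Theorems~\ref{thm:expl} and \ref{thm:global}}\label{sec:rev}

\subsection{Height of a hull}

The bounds of Proposition~\ref{prop:kernel} deteriorate as the slits descend. The next estimate does not. For bounded hulls and no slits, it is well known \cite{LLN}. The comparison with the Riemann mapping of $\HH\setminus F$ used in its proof also appears in \cite{CFS,Mu20}.

\begin{lemma}\label{lem:height}
If $f\colon D\to D'$ is admissible with residue $c$ and hull $F$, then $\Im w\le\sqrt{2c}$ for all $w\in F$.
\end{lemma}

\begin{proof}
Let $\psi\colon\HH\to\HH\setminus F$ be a Riemann mapping. Then $\iota:=\psi^{-1}\circ f$ maps $D$ onto $\HH\setminus\psi^{-1}(K')$ and carries $K$ to $\psi^{-1}(K')$. By reflection, it extends to a univalent mapping on $\hat D$. We choose $\psi$ so that $\iota(z)=z+b/z+\cdots$. Then $b$ is real, and $b\le0$ by Lemma~\ref{lem:extremal}. By (H.2),
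\[
\psi(z)=f(\iota^{-1}(z))=z-(c+b)/z+o(1/z)
\]
in sectors. Let $w=x_0+ih\in F$. The function $Q(z):=(\psi(z+x_0)-x_0)^2+h^2$ is univalent on $\HH$ and omits $0$. In sectors,
\[
Q(z)=z^2-2(c+b)+h^2+o(1),\qquad Q'(z)=2z+o(1/z),
\]
the latter by Cauchy's estimate. Koebe's one-quarter theorem gives $|Q(iy)|\ge(y/2)|Q'(iy)|$. Letting $y\to\infty$, we obtain $h^2\le2(c+b)\le2c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:expl}}

For a reversed chain and $s\le t$, the mapping $f_{s,t}:=g_s\circ f_t\colon D_t\to D_s$ is admissible by Proposition~\ref{prop:rep}. For each $T$, the mappings $\phi_{t,s}:=f_{T-t,T-s}$ form an evolution family on $[0,T]$ with terminal domain $D$. Every such family arises in this way, and \eqref{eq:rev} says that it is driven by the time reversal of $\nu$. Thus uniqueness follows from Corollary~\ref{cor:back}.

Proposition~\ref{prop:local}, with $t_0$ the right endpoint, prolongs a chain from time $t$ over any compact interval of mass at most $c_0\eta_{D_t}^2$. The maximal interval is therefore of the form $[0,\zeta)$, and
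\begin{equation}\label{eq:blow}
\zeta<\infty\quad\Longrightarrow\quad\inf_{t<\zeta}\eta_{D_t}=0.
\end{equation}
By Theorem~\ref{thm:bij}~(i), the residue of $f_{s,t}$ is $\lambda(t)-\lambda(s)$.

Let $\zeta<\infty$. By Lemma~\ref{lem:height}, the hulls $F_t$ have bounded heights, so $\Omega$ is defined. Let $H$ be the height of the highest slit of $D$. Since $\Im g_t$ is non-increasing in $t$, so is each $y_S(t)$, and $H$ bounds the heights of all slits of $D_t$. If $\Im z>H+1+\lambda(\zeta)$, then \eqref{eq:rev} and Proposition~\ref{prop:kernel}~(iv) show that $g_t(z)$ stays in $\HH_{H+1}$. It converges as $t\uparrow\zeta$ to a point within distance $\lambda(\zeta)$ of $z$. By the theorems of Vitali and Hurwitz, $g_t$ converges locally uniformly on $\Omega$ to a univalent function $g_\zeta\colon\Omega\to\HH$.

We use two facts from plane topology \cite{Ne}. A compact subset of the sphere has connected complement if each of its components does. Two distinct components of the complement of a domain are separated by a Jordan curve in that domain. By the second fact, a slit is disjoint from $F_\zeta$ if and only if a Jordan curve in $\Omega$ surrounds it.

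(i) If a Jordan curve $\Gamma\subset\Omega$ surrounds $S$, then $g_t(\Gamma)$ surrounds the corresponding slit of $D_t$. Hence
\begin{equation}\label{eq:low}
y_S(t)\ge\min_\Gamma\Im g_t\ge\min_\Gamma\Im g_\zeta>0.
\end{equation}
Conversely, suppose that $\inf_ty_S(t)>0$. Choose $s<\zeta$ so that
\begin{equation}\label{eq:eps}
\varepsilon:=\sqrt{2(\lambda(\zeta)-\lambda(s))}<y_S(s).
\end{equation}
By Lemma~\ref{lem:height}, the set $A:=D_s\cap\HH_\varepsilon$ lies in $f_{s,t}(D_t)$ for all $t\in[s,\zeta)$. Hence $f_s(A)$ misses every $F_t$. The slits are horizontal, so the components of $\hat\C\setminus A$ are $\hat\C\setminus\HH_\varepsilon$ and the slits of $D_s$ above the height $\varepsilon$. Thus $A$ is connected, and it contains a Jordan curve $\Gamma$ around the slit that corresponds to $S$. It follows that $f_s(A)\subset\Omega$. The curve $f_s(\Gamma)$ surrounds $S$, and so $S\cap F_\zeta=\emptyset$.

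(ii) If no slit met $F_\zeta$, then the interiors of finitely many Jordan curves in $\Omega$ would cover $K$. The bound \eqref{eq:low} would contradict \eqref{eq:blow}.

(iii) If $\lambda(\zeta)<\eta_D^2/2$, then \eqref{eq:eps} holds with $s=0$ for every slit. No slit would meet $F_\zeta$, contrary to (ii). \qed

\subsection{Proof of Theorem~\ref{thm:global}}\label{sec:global}

The mapping attached to a filled hull $F$ is admissible into $\HH\setminus(K\setminus F)$, with hull $F$. If $f$ and $\tilde f$ are two such mappings, then $\tilde f^{-1}\circ f$ and its inverse are admissible with opposite residues. Both residues vanish, so $f=\tilde f$ by Proposition~\ref{prop:rep}.

\emph{Step 1: each family has a unique driving measure.}
Let $(F_t)$ be as in the theorem, with capacity $\ell(t)$. For $s\le t$, the mapping $f_{s,t}:=g_s\circ f_t$ carries $K_t$ to the union of those slits of $D_s$ that correspond to slits disjoint from $F_t$. It is therefore admissible with residue $\ell(t)-\ell(s)$, and its hull contains the other slits of $D_s$. By Lemma~\ref{lem:height}, there are no such other slits while $\ell(t)-\ell(s)<\eta_{D_s}^2/2$.

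Hence there are times $0=\tau_0<\dots<\tau_m<\tau_{m+1}=\infty$ such that $K\cap F_t$ is constant on each $[\tau_k,\tau_{k+1})$ and grows at $\tau_1,\dots,\tau_m$. On each of these intervals, $f_{\tau_k,t}$ is a reversed chain in $D_{\tau_k}$. By Theorem~\ref{thm:bij}~(i), it has a unique driving measure. These measures combine into a driving measure $\nu$ with $\lambda=\ell$.

It remains to check that \eqref{eq:rev} persists at $\tau=\tau_k$. On $D\setminus F_\tau$, we have $g_t=f_{t,\tau}\circ g_\tau\to g_\tau$ as $t\uparrow\tau$, by \eqref{eq:disp}. The functions $\Psi_{D_r}(g_r(\cdot),\xi)$, $r<\tau$, map the domain $D\setminus F_\tau$ into $\HH$. By Proposition~\ref{prop:kernel}~(iv), they are uniformly bounded at a point of large imaginary part. They are thus locally uniformly bounded, and we can pass to the limit in the integral.

\emph{Step 2: the measure determines the family.}
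On $[0,\tau_1)$, the family is the reversed chain driven by $\nu$, so $\tau_1\le\zeta$. Suppose that $\tau_1<\infty$. The hull of $f_{s,\tau_1}$ has height at most $\sqrt{2(\lambda(\tau_1)-\lambda(s))}$, which tends to $0$ as $s\uparrow\tau_1$. It contains a slit of $D_s$, and so $\tau_1=\zeta$.

Clearly $D\setminus F_{\tau_1}\subset\Omega$. If $z\in\Omega$, then $\Im g_s(z)$ has a positive limit. For $s$ near $\tau_1$, the point $g_s(z)$ therefore lies outside the hull of $f_{s,\tau_1}$, which means that $z\notin F_{\tau_1}$. Thus $D\setminus F_{\tau_1}=\Omega$, and $F_{\tau_1}$ is the limit hull. Repeating the argument in $D_{\tau_1}$, we see that $\nu$ determines the whole family.

\emph{Step 3: every measure occurs.}
We use induction on the number of slits. Take the maximal chain driven by $\nu$. If $\zeta=\infty$, there is nothing more to prove, so let $\zeta<\infty$. We show that $F_\zeta$ is a filled hull of capacity $\lambda(\zeta)$.

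The interior of a Jordan curve $\Gamma\subset\Omega$ misses every $F_t$, $t<\zeta$, because $\HH\setminus F_t$ is simply connected. Hence $\ins\Gamma\setminus K\subset\Omega$. Every point of $\HH\setminus F_\zeta$ is surrounded by such a curve, so $\Omega=D\setminus F_\zeta$.

Put $K':=K\setminus F_\zeta$, and take a contour for $K'$ in $\Omega$. Each $g_t$ is darned along $K'$, and so is $g_\zeta$. By Lemma~\ref{lem:univ}, $g_\zeta$ carries $K'$ to the slits of a parallel slit half-plane $D_\zeta$, and $g_\zeta(\Omega)\subset D_\zeta$ by univalence. The maximum principle shows that the slits of $D_t$ coming from $K'$ converge to those of $D_\zeta$. The heights of the other slits tend to $0$ by Theorem~\ref{thm:expl}~(i). Thus each compact subset of $D_\zeta$ eventually lies in $D_t$.

Let $f_\zeta$ be a subsequential limit of $f_t$ on $D_\zeta$. It satisfies $|f_\zeta(w)-w|\le\lambda(\zeta)/(\Im w-H)$ on $\HH_H$. By Hurwitz's theorem, it takes values in $D\setminus F_s$ for all $s<\zeta$, and hence in $\Omega$. Therefore $g_\zeta\circ f_\zeta=\id$, and $f_\zeta$ maps $D_\zeta$ conformally onto $D\setminus F_\zeta$. By Proposition~\ref{prop:rep}, it is admissible, with residue at most $\lambda(\zeta)$. For $s<\zeta$, the mapping $g_s\circ f_\zeta$ is also admissible, so the residue of $f_\zeta$ is at least $\lambda(s)$. Hence it equals $\lambda(\zeta)$.

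By Theorem~\ref{thm:expl}~(ii), $D_\zeta$ has fewer slits than $D$. By induction, the part of $\nu$ after time $\zeta$ drives a family of filled hulls of $D_\zeta$. We compose its mappings with $f_\zeta$. By Proposition~\ref{prop:rep}, this extends $(F_t)$ to a non-decreasing family of filled hulls of $D$ on $[0,\infty)$, with capacity $\lambda$. The driving measure of this family, given by Step~1, is $\nu$. \qed

\section{Concluding remarks}\label{sec:end}

Our only restriction on the slits is that their union be compact in $\HH$. We have not treated slits that accumulate on $\R\cup\{\infty\}$, where even the definition of $\Psi_D$ needs to be reconsidered. Such a configuration can be created at the explosion time when there are infinitely many slits. This is why Theorem~\ref{thm:global}, unlike the other theorems, assumes finite connectivity.

The radial and bilateral cases raised in \cite[Section~9.1]{Mu} are not covered either. A logarithmic change of variable turns circular slits into periodic horizontal ones, which suggests adapting Lemma~\ref{lem:L1} to a cylinder.

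\end{document}
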